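# Limit Laws for the Lightest Copy of an Arbitrary Graph in a Randomly Weighted Complete Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph $K_n$ i.i.d. weights, and let $W_n(H)$ be the least total weight of a copy of a fixed graph $H$. For uniform weights, Frieze, Pegden and Sorkin proved that $W_n(H)$ has a Weibull limit when $H$ is strictly balanced. We find the limit law for every graph $H$. For positive weights whose distribution function is regularly varying at zero, the limit is given by an explicit series. We determine both of its tails and show that it is Weibull exactly when the largest densest subgraph of $H$ is strictly balanced. We also treat Gaussian weights, again for every $H$. There the limit is the maximum of a Poisson cascade built on the density decomposition of $H$. The proofs rest on conditioning, Janson's inequality and Stein–Chen approximation. We close the discussion of the results with two open questions.

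## 1 Introduction

In order to test whether a weighted network contains an unusually light pattern, Frieze, Pegden and Sorkin [7] studied the minimum weight of a copy of a fixed graph. We begin with their setting.

Let $\{X_e\}$ be i.i.d. random variables indexed by the edges of $K_n$. For a graph $G$, write $v(G)$, $e(G)$ and $\mathrm{aut}(G)$ for its numbers of vertices, edges and automorphisms. Fix a graph $H$ with at least one edge and no isolated vertices. The object of study is
$$
W_n(H)=\min\Big\{\sum_{e\in E(H')}X_e:\ H'\subset K_n,\ H'\cong H\Big\}. \tag{1.1}
$$
The density of $G$ is $e(G)/v(G)$. A graph is *strictly balanced* if each of its nonempty proper subgraphs has smaller density. The main asymptotic result of [7] reads as follows.

*Let $H$ be strictly balanced, with $m$ edges and density $d$, and let the weights be uniform on $[0,1]$. Then, for $z\ge0$,*
$$
P\big(n^{1/d}W_n(H)\ge z\big)\to\exp\Big(-\frac{z^m}{m!\,\mathrm{aut}(H)}\Big), \tag{1.2}
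$$
*and the mean of $n^{1/d}W_n(H)$ converges to the mean of this law.*

They extend (1.2) to other nonnegative weights that behave like uniform ones near zero. Their proof is a Poisson approximation for the number of light copies, and they remark that its error should be expected to be large without strict balance. This leaves two questions.

(a) What is the limit law when $H$ is not strictly balanced?

(b) What happens for weights that are unbounded below, in particular for Gaussian weights, the usual null model for a scan statistic?

In this paper we answer (a), and we answer (b) for Gaussian weights, for every graph $H$.

Strict balance is a real restriction. Let $H$ be the *paw*, a triangle with a pendant edge. One light triangle carries several light copies of $H$, so light copies come in clusters. For general $H$ the clusters are nested. They may also be attached to several other clusters at once, and one edge may play different roles in different copies.

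The closest earlier work on (a) concerns unweighted graphs. Bollobás and Wierman [3] showed how to compute the limiting probability that $G(n,p)$ contains $H$ at its threshold, by conditioning successively along a grading of $H$; see also [9, Chapter 3]. The idea of building $H$ from minimal balanced extensions is theirs. Their result concerns the largest weight in a copy, not the sum (1.1). We obtain the joint law of all the relevant light subgraphs and their weights, in one formula.

For (b), Bhamidi, Dey and Nobel [2] proved a Gumbel limit for the largest average $k\times k$ submatrix of a Gaussian matrix, which corresponds to a complete bipartite pattern. Poisson cascades go back to Ruelle [11]. They describe the extremes of the generalized random energy model (Bovier and Kurkova [5]) and, under an irreducibility assumption, of its nonhierarchical version (Bolthausen and Kistler [4]). Constants given by Gaussian orthant probabilities already appear in [4, 5]. In our problem no irreducibility holds in general, and the cascade need not be indexed by a tree.

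Section 2 states the results, gives examples and explains the method. Section 3 derives the theorems from several lemmas, which are proved in Section 4.

## 2 Main results

For $S\subset V(H)$, let $e(S)$ be the number of edges inside $S$. Put $V_0=\emptyset$. As long as $V_{j-1}\ne V(H)$, define
$$
d_j=\max_{S\supsetneq V_{j-1}}\frac{e(S)-e(V_{j-1})}{|S|-|V_{j-1}|},
$$
and let $V_j$ be the union of all maximizers. Since $e(\cdot)$ is supermodular, $V_j$ is itself a maximizer. We obtain $V_1\subsetneq\cdots\subsetneq V_r=V(H)$ and $d_1>\cdots>d_r>0$. This is the classical density decomposition; see [8]. We write $d=d_1$, call $H_*=H[V_1]$ the *core* of $H$, and put $m_*=e(H_*)$.

Set $\delta(G)=d\,v(G)-e(G)$. Then
$$
\delta(A\cup B)+\delta(A\cap B)=\delta(A)+\delta(B). \tag{2.1}
$$
Call $G$ *$d$-balanced* if $\delta(G)=0$ and $\delta(J)\ge0$ for all $J\subset G$. The empty graph is allowed. If all subgraphs of a graph have $\delta\ge0$, then its $d$-balanced subgraphs are induced, and by (2.1) they are closed under union and intersection.

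A *block* is a graph isomorphic to a nonempty $d$-balanced subgraph of $H_*$. Let $\mathcal C$ be the set of isomorphism classes of finite $d$-balanced graphs that are unions of blocks, the empty graph included.

For $G\in\mathcal C$, an *elementary extension* of $G$ is a $d$-balanced graph $G'\supsetneq G$ such that $G'$ is the union of $G$ and one block, and no $d$-balanced graph lies strictly between $G$ and $G'$. Up to isomorphisms fixing $V(G)$ pointwise, there are finitely many. For $a,z>0$, define
$$
\Lambda_z(G)=\sum_{G'}\frac{z^{a(e(G')-e(G))}}{\mathrm{aut}(G'|G)}.
$$
The sum runs over these classes, and $\mathrm{aut}(G'|G)$ counts the automorphisms of $G'$ that fix $V(G)$ pointwise.

**Theorem 2.1.** *Assume that the weights are positive and that their distribution function $F$ is regularly varying at $0$ with index $a>0$. Put $b_n=\inf\{x:F(x)\ge n^{-1/d}\}$. Then $W_n(H)/b_n$ converges in distribution to a positive random variable $W$ with the continuous law*
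$$
P(W>z)=\sum_{G\in\mathcal C}\frac{e^{-\Lambda_z(G)}}{\mathrm{aut}(G)}\int_{D_z(G)}\ \prod_{e\in E(G)}a\,x_e^{a-1}\,dx_e,\qquad z>0. \tag{2.2}
$$
*Here $D_z(G)$ is the set of $x\in[0,z]^{E(G)}$ that give every copy of $H_*$ in $G$ weight greater than $z$, and the integral equals $1$ for the empty graph. If $EX_e^{\varepsilon}<\infty$ for some $\varepsilon>0$, then all moments converge as well.*

For uniform or standard exponential weights, $a=1$ and $b_n\sim n^{-1/d}$.

To describe the tails of $W$, put
$$
c(G)=\frac{\Gamma(1+a)^{e(G)}}{\Gamma(1+a\,e(G))\,\mathrm{aut}(G)}.
$$
The minimal nonempty $d$-balanced subgraphs of $H_*$ are its *atoms*. They are strictly balanced and pairwise vertex-disjoint. Let $m_0$ be the least number of edges of an atom, and call the atoms with $m_0$ edges *small*. Let $A_1,\dots,A_s$ be the isomorphism types of the small atoms, with multiplicities $k_1,\dots,k_s$. Define
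$$
c_*=\min\Big\{\sum_{i=1}^s c(A_i)\,t_i^{am_0}:\ t_i\ge0,\ \sum_{i=1}^sk_it_i=1\Big\}.
$$

**Theorem 2.2.** *The limit in Theorem 2.1 satisfies*
$$
P(W\le z)\sim c(H_*)\,z^{am_*}\quad(z\to0),\qquad -\log P(W>z)\sim c_*\,z^{am_0}\quad(z\to\infty).
$$
*It has a Weibull law if and only if $H_*$ is strictly balanced. In that case $P(W>z)=\exp(-c(H_*)z^{am_*})$.*

Thus (1.2) extends to all graphs whose core is strictly balanced, and a Weibull limit occurs for no other graph.

For the paw with uniform weights, the members of $\mathcal C$ are disjoint unions of triangles with pendant edges. If $G$ has $k$ triangles, then $\Lambda_z(G)=z^3/6+3kz$. So (2.2) describes a Poisson number of triangles, with a Poisson number of pendant edges at each of their vertices. It sums to
$$
P(W>z)=\exp\Big(-\int_0^z\frac{u^2}{12}\big(1-e^{-3(z-u)}\big)du\Big)=\exp\Big(-\frac{z^3-z^2}{36}-\frac z{54}+\frac{1-e^{-3z}}{162}\Big).
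$$
The integral is asymptotic to $z^4/48$ at zero and to $z^3/36$ at infinity, as Theorem 2.2 predicts.

We now turn to $N(0,1)$ weights. By symmetry we may study the maximum weight $M_n(H)$ of a copy of $H$, which has the law of $-W_n(H)$. All levels of the density decomposition now matter.

A *piece of level $j$* is the vertex set $C$ of a component of $H[V_j\setminus V_{j-1}]$. Its *roots* are its neighbours in $V_{j-1}$. For $S\subset C$, let $E_C(S)$ be the set of edges of $H[V_{j-1}\cup S]$ that have an end in $S$. Write $d_C=d_j$ and $m_C=|E_C(C)|$. The sets $E_C(C)$ partition $E(H)$, and the definition of $d_j$ gives
$$
|E_C(S)|\le d_C|S|,\qquad m_C=d_C|C|. \tag{2.3}
$$
A nonempty proper subset $S$ of $C$ is *critical* if $|E_C(S)|=d_C|S|$. Let $g_e$, $e\in E_C(C)$, be i.i.d. $N(0,1)$ with average $\bar g$, and put
$$
\kappa_C=P\Big(\sum_{e\in E_C(S)}(g_e-\bar g)\le0\ \text{ for every critical }S\Big).
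$$

An *attachment of level $j$* to a vertex set $U$ is the image of $(C,E_C(C))$, for some piece $C$ of level $j$, under an injection that sends the roots into $U$ and sends $C$ to *new* vertices outside $U$. Two attachments have the same *type* if they differ only by a renaming of the new vertices. For a type $\tau$, put $\kappa_\tau=\kappa_C$, and let $\mathrm{aut}(\tau)$ be the number of permutations of the new vertices that preserve the edge set.

We build a random countable graph, starting from the empty graph $\mathcal G_0$. Given $\mathcal G_{j-1}$, take for each type $\tau$ of level $j$ over $V(\mathcal G_{j-1})$ an independent Poisson process on $\mathbb R$ with intensity
$$
\frac{\kappa_\tau}{\mathrm{aut}(\tau)}\,e^{-y}\,dy. \tag{2.4}
$$
For each point $y$, add an attachment of type $\tau$ on fresh vertices and give it the *score* $y$. The result is $\mathcal G_j$.

An embedding $\varphi$ of $H$ in $\mathcal G_r$ is *proper* if it maps each piece $C$, with its edges, onto an attachment added at the level of $C$. Let $y_C(\varphi)$ be the score of that attachment, and define
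$$
\xi_H=\sup_{\varphi\text{ proper}}\ \sum_C\sqrt{d_C}\;y_C(\varphi).
$$
Finally, put
$$
\theta_j=\sqrt{\frac{2\log n}{d_j}},\qquad B_n=\sum_C\Big(m_C\theta_C-\frac{\log(\theta_C\sqrt{2\pi m_C})}{\theta_C}\Big),
$$
where $\theta_C=\theta_j$ for a piece of level $j$.

**Theorem 2.3.** *Let the weights be $N(0,1)$. Then $\xi_H$ is almost surely finite, and $\sqrt{2\log n}\,(M_n(H)-B_n)$ converges in distribution to $\xi_H$.*

If $H$ is connected and equal to its core, there is a single piece, and
$$
P(\xi_H\le x)=\exp\Big(-\frac{\kappa_{V(H)}}{\mathrm{aut}(H)}\,e^{-x/\sqrt d}\Big).
$$
For the paw this is $\exp(-e^{-x}/4)$. So the failure of strict balance only changes a constant here, whereas it changes the type of the law for uniform weights. For two disjoint edges, $\xi_H=(y_1+y_2)/\sqrt2$, where $y_1,y_2$ are the two largest points of a Poisson process with intensity $e^{-y}dy/2$.

We comment on the method. For Theorem 2.1 we do not count copies of $H$. We find instead the law of the union of all light blocks. Once a candidate $G$ for this union is planted, the obstructions to its being the whole union are its elementary extensions, and these are asymptotically Poisson.

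For Theorem 2.3 we condition on the dominant variables before applying Poisson approximation, as Jiang and Qi [10] do for the principal minors of a Gaussian matrix. We do this once per level. Edges of different levels have weights in disjoint intervals, so the conditioning leaves the remaining edges independent.

Two questions remain open. How fast may $H$ grow with $n$ before these approximations fail? For which graphs is the series (2.2) an elementary function, as it is for the paw?

## 3 Proofs of the main results

We write "whp" for "with probability tending to $1$". We use two standard tools.

**Lemma 3.1** (Harris and Janson; see [9, Section 2.2]). *Choose the elements of a finite set independently. Let $I_i$ indicate that all elements of a given subset $Q_i$ are chosen. Put $Y=\sum I_i$, $\mu=EY$ and $\Delta=\sum EI_iI_k$, summed over ordered pairs $i\ne k$ with $Q_i\cap Q_k\ne\emptyset$. Then*
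$$
\prod_i(1-EI_i)\le P(Y=0)\le\min\big\{e^{-\mu+\Delta/2},\ e^{-\mu^2/(\mu+\Delta)}\big\}.
$$

**Lemma 3.2** (Arratia, Goldstein and Gordon [1]). *Let $I_\alpha$ be finitely many indicators. Suppose that each $I_\alpha$ is independent of $\{I_\beta:\beta\notin\mathcal N_\alpha\}$, where $\alpha\in\mathcal N_\alpha$. Put*
$$
\sigma_1=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha}EI_\alpha EI_\beta,\qquad \sigma_2=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha\setminus\{\alpha\}}EI_\alpha I_\beta .
$$
*Then $(I_\alpha)$ is within total variation distance $4(\sigma_1+\sigma_2)$ of a family of independent Poisson variables with the same means.*

The remaining lemmas of this section are proved in Section 4.

### 3.1 Proof of Theorem 2.1

Regular variation gives $F(zb_n)\sim z^an^{-1/d}$ for each $z>0$. It also shows that, conditionally on $X_e\le zb_n$, the law of $X_e/b_n$ converges to the density $ax^{a-1}z^{-a}$ on $[0,z]$. By Dirichlet's integral, if $G$ is nonempty and $d$-balanced, then
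$$
E\,\#\{\text{copies of }G\text{ of weight at most }zb_n\}\to c(G)\,z^{a\,e(G)}. \tag{3.1}
$$
Let $L_n(z)$ be the graph of edges of weight at most $zb_n$. Let $U_n(z)$ be the union of all blocks contained in $L_n(z)$.

**Lemma 3.3.** *We have $W_n(H)\ge W_n(H_*)$, and $(W_n(H)-W_n(H_*))/b_n\to0$ in probability.*

**Lemma 3.4.** *For every $G\in\mathcal C$,*
$$
P(U_n(z)\cong G)\to\pi_z(G):=\frac{z^{a\,e(G)}e^{-\Lambda_z(G)}}{\mathrm{aut}(G)}.
$$
*Moreover, $\sum_{G\in\mathcal C}\pi_z(G)=1$.*

**Lemma 3.5.** *There is $c>0$, depending only on $H$, such that $P(W_n(H)>e(H)x)\le\exp(-cn^{1/d}F(x))$ whenever $n\ge v(H)$ and $n^{1/d}F(x)\ge1$.*

Every copy of $H_*$ of weight at most $zb_n$ lies in $U_n(z)$. Given $L_n(z)$, the weights of its edges are i.i.d. with the law of $X_e$ conditioned on $X_e\le zb_n$. The boundary of $D_z(G)$ is a null set. Therefore
$$
P\big(W_n(H_*)>zb_n\mid U_n(z)\cong G\big)\to z^{-a\,e(G)}\int_{D_z(G)}\prod_e a x_e^{a-1}dx_e .
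$$
The limiting probabilities in Lemma 3.4 have total mass one, so we may sum over $G$. Hence $P(W_n(H_*)>zb_n)$ converges to the right side of (2.2), which we denote by $\Psi(z)$.

By (3.1) and Markov's inequality, for $0<z<z'$,
$$
1-\Psi(z)\le c(H_*)z^{am_*},\qquad 0\le\Psi(z)-\Psi(z')\le c(H_*)\big(z'^{\,am_*}-z^{am_*}\big).
$$
By Lemma 3.5, $\Psi(z)\to0$ as $z\to\infty$. So $1-\Psi$ is a continuous distribution function on $(0,\infty)$. Lemma 3.3 transfers the convergence from $H_*$ to $H$.

For the moments, it suffices to show that $E(W_n(H)/b_n)^q$ is bounded for large $n$, for each $q>0$. By Potter's bounds [6, Theorem 1.5.6], there is $x_0>0$ such that
$$
F(tb_n)\ge\tfrac12t^{a/2}F(b_n)\ge\tfrac12t^{a/2}n^{-1/d},\qquad 1\le t\le x_0/b_n.
$$
Taking $t=x_0/b_n$ shows that $1/b_n$ grows at most polynomially. Lemma 3.5 gives
$$
P(W_n(H)>e(H)tb_n)\le\exp(-ct^{a/2}/2),\qquad 2^{2/a}\le t\le x_0/b_n .
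$$
This controls the contribution of $\{W_n(H)\le e(H)x_0\}$.

Next, $W_n(H)$ is at most the minimum weight of $N$ fixed disjoint copies of $H$, and this minimum has tail $O(t^{-\varepsilon N})$. Taking $N>2q/\varepsilon$, we see that $EW_n(H)^{2q}$ is bounded for large $n$. By the Cauchy–Schwarz inequality and Lemma 3.5,
$$
E\big[W_n(H)^q;\,W_n(H)>e(H)x_0\big]=O\big(\exp(-cF(x_0)n^{1/d}/2)\big)=o(b_n^q).
$$
This proves the theorem. ∎

### 3.2 Proof of Theorem 2.2

Write $\beta=am_0$. The main step is the following bound.

**Lemma 3.6.** *We have $\liminf_{z\to\infty}\,-z^{-\beta}\log P(W>z)\ge c_*$.*

For the opposite bound, let $(t_i)$ attain the minimum that defines $c_*$. Suppose that, for every $i$, no copy of $A_i$ has weight at most $t_izb_n$. The atoms are disjoint and $\sum k_it_i=1$, so $W_n(H_*)>zb_n$. The event that a given copy is heavier than a given level is increasing in the weights. Harris's inequality and (3.1) therefore give
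$$
P(W>z)\ge\exp\Big(-\sum_ic(A_i)(t_iz)^\beta\Big)=e^{-c_*z^\beta}.
$$
This settles the upper tail.

For the lower tail, let $Y$ count the copies of $H_*$ of weight at most $zb_n$, where $z\le1$. The union of two distinct copies has at least $m_*+1$ edges, and it has $\delta\le0$ by (2.1). Hence $\limsup_nEY(Y-1)=O(z^{a(m_*+1)})$. Since
$$
EY-\tfrac12EY(Y-1)\le P(Y>0)\le EY,
$$
the claim follows from (3.1).

If $H_*$ is not strictly balanced, then $m_0<m_*$. The two tails then have different exponents, so the law is not Weibull.

If $H_*$ is strictly balanced, then $\mathcal C$ consists of the disjoint unions of $k\ge0$ copies of $H_*$, and $\Lambda_z(G)=\lambda:=z^{am_*}/\mathrm{aut}(H_*)$ for each of them. The $k$th term of (2.2) is $e^{-\lambda}(\lambda-c(H_*)z^{am_*})^k/k!$. Summing over $k$ gives the stated law. ∎

### 3.3 Proof of Theorem 2.3

Let $A$ be a set of $d_j\ell$ edges of $K_n$, where $\ell\ge1$ is an integer. Its *score at level $j$* is
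$$
y(A)=\theta_j\Big(\sum_{e\in A}X_e-|A|\theta_j\Big)+\log\big(\theta_j\sqrt{2\pi|A|}\big).
$$
Since $|A|\theta_j^2/2=\ell\log n$, the density $f$ of $y(A)$ satisfies
$$
n^\ell f(y)=e^{-y}\exp\Big(-\frac{\big(y-\log(\theta_j\sqrt{2\pi|A|})\big)^2}{2|A|\theta_j^2}\Big).
$$
In particular,
$$
n^\ell f(y)\le e^{-y}\ \text{ for all }y,\qquad n^\ell f(y)\to e^{-y}\ \text{ locally uniformly}. \tag{3.2}
$$

For an embedding $\varphi$ of $H$ in $K_n$, let $y_C(\varphi)$ be the score of $\varphi(E_C(C))$ at the level of $C$. The definition of $B_n$ gives
$$
\xi_n:=\sqrt{2\log n}\,(M_n(H)-B_n)=\max_\varphi\sum_C\sqrt{d_C}\,y_C(\varphi).
$$
Let $\xi_{n,R}$ be this maximum restricted to embeddings with $\max_C|y_C(\varphi)|\le R$, with value $-\infty$ if there are none. Define $\xi_H^R$ from $\xi_H$ by the same restriction.

**Lemma 3.7.** *We have $\kappa_C>0$ for every piece $C$.*

**Lemma 3.8.** *Let $\rho(t,R)$ be the supremum over $n$ of the probability that some embedding $\varphi$ satisfies $\sum_C\sqrt{d_C}\,y_C(\varphi)\ge t$ and $\max_C|y_C(\varphi)|>R$. Then $\rho(t,R)\to0$ as $R\to\infty$, for each $t\in\mathbb R$.*

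**Lemma 3.9.** *For all $R>0$ and $t\in\mathbb R$, we have $P(\xi_{n,R}>t)\to P(\xi_H^R>t)$.*

By Lemmas 3.8 and 3.9,
$$
P(\xi_H^R>t)\le\liminf_nP(\xi_n>t)\le\limsup_nP(\xi_n>t)\le P(\xi_H^R>t)+\rho(t,R). \tag{3.3}
$$
As $R\to\infty$, $\xi_H^R$ increases to $\xi_H$. Hence $P(\xi_n>t)\to P(\xi_H>t)$ for every $t$.

By Lemma 3.7, each Poisson process (2.4) has infinitely many points. A proper embedding can therefore be chosen level by level, and $\xi_H>-\infty$. Taking $t=R\sum_C\sqrt{d_C}$ in (3.3) gives $P(\xi_H=\infty)\le\rho(t,R)\le\rho(0,R)$, which tends to $0$ as $R\to\infty$. ∎

## 4 Proofs of the technical lemmas

*Proof of Lemma 3.3.* The inequality holds because the weights are positive. We may assume $r\ge2$. What follows is the standard extension argument; compare Spencer [12].

Fix $\gamma\in(1/d_1,1/d_2)$ and put $p=n^{-\gamma}$. For each $\varepsilon>0$ we have $F(\varepsilon b_n)\ge p$ for large $n$, so we may couple $L_n(\varepsilon)$ to contain $G(n,p)$.

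Fix an injection of $V_1$ into $K_n$. Count its extensions to $V(H)$ that map $E(H)\setminus E(H_*)$ into $G(n,p)$. If two extensions share $\ell\ge1$ vertices outside the image of $V_1$, then they share at most $d_2\ell$ of these edges. In the notation of Lemma 3.1,
$$
\frac{\mu+\Delta}{\mu^2}=O\Big(\max_{\ell\ge1}n^{-\ell}p^{-d_2\ell}\Big)=O\big(n^{-(1-\gamma d_2)}\big).
$$
So the injection fails to extend with probability at most $\exp(-cn^{1-\gamma d_2})$. By a union bound, whp every injection extends. Then $W_n(H)\le W_n(H_*)+e(H)\varepsilon b_n$. ∎

*Proof of Lemma 3.4.* The graph $L_n=L_n(z)$ is $G(n,p)$ with $p\sim z^an^{-1/d}$. Fix a copy of $G\in\mathcal C$ in $K_n$ and condition on $G\subset L_n$. For a fixed graph $\tilde G\supset G$, the expected number of copies of $\tilde G$ in $L_n$ extending $G$ is
$$
O\big(n^{v(\tilde G)-v(G)}p^{e(\tilde G)-e(G)}\big)=O\big(n^{\delta(\tilde G)/d}\big). \tag{4.1}
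$$

Let $Y$ be the number of elementary extensions of $G$ contained in $L_n$. Each has at least one new vertex, since $G$ is induced in it. Counting gives $EY\to\Lambda_z(G)$.

Suppose that two distinct elementary extensions $G',G''$ share an edge outside $G$. Their intersection strictly contains $G$ and is a proper subgraph of at least one of them. By minimality it is not $d$-balanced, so $\delta(G'\cap G'')>0$. By (2.1), $\delta(G'\cup G'')<0$. Hence $\Delta\to0$ by (4.1), and Lemma 3.1 gives
$$
P(Y=0\mid G\subset L_n)\to e^{-\Lambda_z(G)}. \tag{4.2}
$$

We claim that the events $\{Y=0\}$ and $\{U_n(z)=G\}$ differ with conditional probability $o(1)$. Clearly $Y>0$ implies $U_n(z)\ne G$. Conversely, let $T\subset L_n$ be a block not contained in $G$. There are two cases.

*Case 1: some $J\subset G\cup T$ has $\delta(J)<0$.* Then $\delta(G\cup J)=\delta(J)-\delta(G\cap J)<0$. There are finitely many possibilities for $G\cup J$ up to isomorphism fixing $G$. By (4.1), this case has probability $o(1)$.

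*Case 2: there is no such $J$.* Then $G\cup T$ is $d$-balanced. Choose a minimal $d$-balanced $G'$ with $G\subsetneq G'\subset G\cup T$. The graph $G'\cap T$ is a nonempty $d$-balanced subgraph of $T$, so it is a block. Since $G'=G\cup(G'\cap T)$, the graph $G'$ is an elementary extension, and $Y>0$.

This proves the claim. There are $(1+o(1))n^{v(G)}/\mathrm{aut}(G)$ copies of $G$ in $K_n$, and each lies in $L_n$ with probability $p^{e(G)}$. Together with (4.2), this gives $P(U_n(z)\cong G)\to\pi_z(G)$.

Finally, the expected number of blocks in $L_n$ is bounded, so $v(U_n(z))$ is tight. For fixed $M$, whp $L_n$ has no subgraph with at most $M$ vertices and $\delta<0$. On that event, $v(U_n(z))\le M$ implies that $U_n(z)$ is $d$-balanced, and hence belongs to $\mathcal C$. Only finitely many members of $\mathcal C$ have at most $M$ vertices. Thus $\sum_G\pi_z(G)=1$. ∎

*Proof of Lemma 3.5.* Put $p=F(x)$. If $W_n(H)>e(H)x$, then the graph of edges of weight at most $x$ contains no copy of $H$. For the number of such copies,
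$$
\frac{\mu+\Delta}{\mu^2}=O\Big(\max_Jn^{-v(J)}p^{-e(J)}\Big),
$$
where $J$ ranges over the subgraphs of $H$ with at least one edge. Since $v(J)\ge e(J)/d$, we have $n^{v(J)}p^{e(J)}\ge(n^{1/d}p)^{e(J)}\ge n^{1/d}p$. Now apply Lemma 3.1. ∎

*Proof of Lemma 3.6.* Fix small $\eta>0$ and small $\varepsilon>0$ with $1/\varepsilon$ an integer. Let $z$ be large and fixed, and let $n\to\infty$. Call an edge *cheap* if its weight is at most $\varepsilon zb_n$, and *medium* if its weight lies in $(\varepsilon zb_n,zb_n]$. We first find many light atoms among the medium edges, and then complete them with cheap edges.

*Step 1: the atoms.* For $t\in[0,1]$, let $N_i(t)$ count the copies of $A_i$ that consist of medium edges and have weight at most $tzb_n$. The $A_i$ are strictly balanced, so by (2.1) two distinct copies that share a vertex have a union with $\delta<0$. Hence whp all copies counted by $N_1(1),\dots,N_s(1)$ are vertex-disjoint.

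For the same reason, Lemma 3.2 applies with $\sigma_1,\sigma_2\to0$. It shows that $N_1(t_1),\dots,N_s(t_s)$ converge to independent Poisson variables with means $\lambda_iz^\beta$, where
$$
c(A_i)t_i^\beta-m_0\varepsilon^a\le\lambda_i\le1.
$$
The term $m_0\varepsilon^a$ accounts for the copies that contain a cheap edge. Chernoff's bound with parameter $\eta^{-1/2}$ gives, for $\lambda\le1$,
$$
P\big(\mathrm{Poisson}(\lambda u)<\eta u\big)\le e^{-u(\lambda-2\sqrt\eta)}.
$$

Let $\tau_i$ be the least $t\in\{\varepsilon,2\varepsilon,\dots,1\}$ with $N_i(t)\ge\eta z^\beta$, and put $\tau_i=1+\varepsilon$ if there is none. Let
$$
\mathcal A=\Big\{\sum_ik_i\tau_i\le1-\varepsilon m_*\Big\}.
$$
If $\mathcal A$ fails, then the numbers $t_i=\tau_i-\varepsilon$ satisfy $N_i(t_i)<\eta z^\beta$ for all $i$, and $\sum k_it_i\ge1-2\varepsilon m_*$. A union bound over the values of $(t_i)$ gives
$$
\limsup_nP(\mathcal A^c)\le(1+1/\varepsilon)^s\exp\Big(-z^\beta\big[c_*(1-2\varepsilon m_*)^\beta-sm_0\varepsilon^a-2s\sqrt\eta\,\big]\Big). \tag{4.3}
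$$

*Step 2: the completion.* Condition on the medium edges and their weights. Assume that $\mathcal A$ holds, that the counted copies are disjoint, and that the medium edges form a graph of maximum degree $o(n)$. The last two conditions hold whp. The other edges are now cheap independently, each with probability $q\sim(\varepsilon z)^an^{-1/d}$.

Put $N=\lfloor\eta z^\beta/m_*\rfloor$ and $k=\sum k_i$. To each small atom of type $A_i$, assign $N$ of the copies counted by $N_i(\tau_i)$, using different copies for different atoms. Fix an isomorphism from the atom to each of its assigned copies.

Let $v'$ be the number of vertices of $H_*$ outside the small atoms. The union of the small atoms is $d$-balanced, and hence induced. So there are $dv'$ remaining edges, each with an end among these $v'$ vertices. Consider the embeddings of $H_*$ that

- map each small atom by one of its fixed isomorphisms,
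- map the remaining vertices outside all assigned copies, and
- map the remaining edges to edges that are not medium.

There are $(1-o(1))N^kn^{v'}$ of them. If all remaining edges of such an embedding are cheap, then its weight is at most $(\sum k_i\tau_i+\varepsilon m_*)zb_n\le zb_n$. If $v'=0$, this is automatic.

Otherwise we apply Lemma 3.1. Take two embeddings that share a remaining edge. Their intersection $J$ consists of some number $h$ of whole small atoms, $v''$ other vertices, and $e''\ge1$ other edges. Pairs with this overlap pattern contribute to $(\mu+\Delta)/\mu^2$ at most a constant times
$$
N^{-h}n^{-v''}q^{-e''}\sim N^{-h}(\varepsilon z)^{-ae''}n^{-\delta(J)/d}.
$$
This tends to $0$ if $\delta(J)>0$. If $\delta(J)=0$, then $J$ contains an atom, so either $h\ge1$ or $e''\ge m_0+1$. In both cases the limiting contribution is $O(z^{-\beta-a})$, with a constant depending only on $H,a,\varepsilon,\eta$. Hence the conditional probability of $W_n(H_*)>zb_n$ is at most $\exp(-c'z^{\beta+a})+o(1)$, where $c'>0$ does not depend on $z$.

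So $P(W>z)$ is at most the right side of (4.3) plus $\exp(-c'z^{\beta+a})$. Let $z\to\infty$, and then let $\varepsilon,\eta\to0$. ∎

*Proof of Lemma 3.7.* For $u\in C$, let $\deg u\ge1$ be the number of edges of $E_C(C)$ at $u$. For $e\in E_C(C)$, put
$$
x_e=\sum_{u\in e\cap C}\frac1{\deg u}-\frac1{d_C}.
$$
By (2.3), $\sum_ex_e=0$. Let $S$ be critical. Since $H[C]$ is connected, some edge joins $S$ to $C\setminus S$. Therefore
$$
\sum_{e\in E_C(S)}x_e<|S|-\frac{|E_C(S)|}{d_C}=0.
$$
The inequalities defining $\kappa_C$ thus hold on a nonempty open subset of the hyperplane $\{\sum x_e=0\}$. The vector $(g_e-\bar g)$ has full support in that hyperplane. ∎

*Proof of Lemma 3.8.* Call a family $\mathcal D$ of pieces *initial* if, for some $j$, it consists of all pieces of level less than $j$ together with a nonempty set of pieces of level $j$. For $y=(y_C)$, define
$$
h(y)=\max\Big\{-\sum_C\sqrt{d_C}\,y_C,\ \ \max_{\mathcal D\text{ initial}}\sum_{C\in\mathcal D}y_C\Big\}.
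$$
We claim that $h(y)\le0$ forces $y=0$. Let $Y_j$ be the sum of the $y_C$ over the levels up to $j$, and put $d_{r+1}=0$. If $h(y)\le0$, then $Y_j\le0$ for all $j$, while
$$
\sum_j\big(\sqrt{d_j}-\sqrt{d_{j+1}}\big)Y_j=\sum_C\sqrt{d_C}\,y_C\ge0 .
$$
So every $Y_j$ vanishes. Adding a single piece $C$ to the levels below it then gives $y_C\le0$ for each $C$, and hence $y=0$. By homogeneity and compactness, $h(y)\ge c\|y\|_1$ for some $c>0$.

Fix an initial family $\mathcal D$. The scores of its pieces depend only on the restriction of $\varphi$ to $\bigcup_{C\in\mathcal D}C$, and they are independent. Summing (3.2) over these restrictions gives, for $A>0$,
$$
P\Big(\exists\varphi:\ \sum_{C\in\mathcal D}y_C>A+\frac c2\sum_{C\in\mathcal D}|y_C|\Big)\le\int_{\mathbb R^{\mathcal D}}e^{-A-\frac c2\sum|y_C|}\,dy=e^{-A}(4/c)^{|\mathcal D|}.
$$
Hence, outside an event of probability $O(e^{-A})$ uniformly in $n$, every embedding with $\sum\sqrt{d_C}\,y_C\ge t$ satisfies
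$$
c\|y\|_1\le\max\{-t,\ A+c\|y\|_1/2\}.
$$
This gives $\|y\|_1\le\max\{|t|,2A\}/c$. Now take $A=cR/2$. ∎

*Proof of Lemma 3.9.* Fix a small $\varepsilon>0$, depending only on $H$, such that the intervals $\mathcal I_j=[(1-\varepsilon)\theta_j,(1+\varepsilon)\theta_j]$ are disjoint. A further smallness condition appears in Step 3. Note that
$$
P(X_e\in\mathcal I_j)\le q_j:=n^{-(1-\varepsilon)^2/d_j}.
$$

Let $\alpha$ be an attachment of level $j$ inside $K_n$, with $v_\alpha$ new vertices, $m_\alpha$ edges and score $y(\alpha)$. The sets $E_\alpha(S)$ and the critical sets are defined as for the corresponding piece. Call $\alpha$ *good* if

(i) $|y(\alpha)|\le R$;

(ii) all its edge weights lie in $\mathcal I_j$;

(iii) $y(E_\alpha(S))\le\log\theta_j$ for every critical $S$.

*Step 1: one attachment.* Let $\bar X$ be the average edge weight of $\alpha$. The residuals $X_e-\bar X$ are independent of $y(\alpha)$ and are distributed as the $g_e-\bar g$. Under (i), $\bar X=\theta_j+O(\theta_j^{-1}\log\theta_j)$. So, given any score in $[-R,R]$, condition (ii) holds with probability $1-o(1)$.

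Condition (iii) says that each sum $\sum_{e\in E_\alpha(S)}(X_e-\bar X)$ is at most a threshold that tends to $0$, uniformly in the score. Each of these sums is a nondegenerate normal variable. By (3.2), for $\alpha$ of type $\tau$ and any interval $J\subset[-R,R]$,
$$
n^{v_\alpha}P(\alpha\text{ is good},\ y(\alpha)\in J)\to\kappa_\tau\int_Je^{-y}dy. \tag{4.4}
$$

We also note the following fact:
$$
\text{whp, in every embedding of }H\text{ with all scores in }[-R,R],\text{ all pieces satisfy (i)–(iii).} \tag{4.5}
$$
Indeed, by (3.2) the expected number of such embeddings is $O(1)$, so the expected number in which (ii) fails is $o(1)$. For (iii), let $S$ be critical in a piece of level $j$. By (3.2), the expected number of injections of $V_{j-1}\cup S$ for which all lower pieces have score at least $-R$, and the edges of $S$ have score above $\log\theta_j$, is $O(1/\theta_j)$.

*Step 2: the exploration.* Put $U_0=\emptyset$. Let $\mathcal O_j$ be the set of good attachments of level $j$ to $U_{j-1}$. Let $U_j$ consist of $U_{j-1}$ and the new vertices of these attachments.

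Let $\mathcal F_{j-1}$ be generated by the set of edges with weight in $\mathcal I_1\cup\dots\cup\mathcal I_{j-1}$, together with their weights. We call these edges *revealed*. By (ii), $\mathcal O_1,\dots,\mathcal O_{j-1}$ and their scores are $\mathcal F_{j-1}$-measurable.

Given $\mathcal F_{j-1}$, the unrevealed weights are i.i.d., and their density on $\mathcal I_j$ is $1+o(1)$ times the normal density. A good attachment of level $j$ contains no revealed edge. Whp the revealed edges form a graph of maximum degree $o(n)$. Every edge of an attachment has a new end, so the revealed edges exclude only an $o(1)$ fraction of the attachments of each type.

We argue by induction on $j$, assuming that $|U_{j-1}|$ is tight. Condition on $\mathcal F_{j-1}$, with $|U_{j-1}|$ bounded and with the above degree bound. By (4.4), the expected number of good attachments of type $\tau$ with score in $J$ converges to the mass of $J$ under (2.4).

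*Step 3: overlaps.* We show that the expected number of pairs of distinct good attachments $\alpha,\alpha'$ with a common new vertex tends to $0$. By Step 2, it suffices to prove this for unconditioned normal weights and a fixed set $U_{j-1}$. Write $\theta=\theta_j$.

Let $S\ne\emptyset$ be the set of common new vertices, and let $A$ be the set of common edges. Then $A\subset E_\alpha(S)\cap E_{\alpha'}(S)$, so $|A|\le d_j|S|$.

Suppose first that $|A|<d_j|S|$. By (ii), the expected number of such pairs is
$$
O\big(n^{v_\alpha+v_{\alpha'}-|S|}\,q_j^{\,m_\alpha+m_{\alpha'}-|A|}\big).
$$
At $\varepsilon=0$ the exponent of $n$ equals $|A|/d_j-|S|<0$. There are finitely many overlap patterns, so all these exponents are negative for small $\varepsilon$.

Suppose next that $|A|=d_j|S|$. Then $A=E_\alpha(S)=E_{\alpha'}(S)$. Since $\alpha\ne\alpha'$, the set $S$ is critical in at least one of them, say in $\alpha$. Condition on $y(A)=u$, where $u\le\log\theta$ by (iii). The other $d_j(v_\alpha-|S|)$ edges of $\alpha$ have score
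$$
y(\alpha)-u+\log\theta+O(1),
$$
where the $O(1)$ term is deterministic. By (i) and (3.2), the expected number of ways to complete $A$ to a good $\alpha$ is $O(e^u/\theta)$.

If $S$ is also critical in $\alpha'$, then the two completions use disjoint edges. By (3.2), the expected number of pairs is
$$
O\Big(\int_{-\infty}^{\log\theta}e^{-u}\,\frac{e^{2u}}{\theta^2}\,du\Big)=O(1/\theta).
$$
Otherwise $S$ is the whole new vertex set of $\alpha'$. Then $|u|\le R$, and the expected number of pairs is again $O(1/\theta)$.

*Step 4: conclusion.* Partition $[-R,R]$ into finitely many intervals $J$. Given $\mathcal F_{j-1}$, apply Lemma 3.2 to the indicators of $\{\alpha\text{ is good},\ y(\alpha)\in J\}$. Two indices are neighbours when their attachments share a new vertex. Then $\sigma_1=O(1/n)$ by (4.4), and $\sigma_2\to0$ by Step 3.

It follows that the scores of the different types converge jointly to independent Poisson processes with intensities (2.4) on $[-R,R]$. Whp the members of $\mathcal O_j$ have disjoint sets of new vertices. In particular $|U_j|$ is tight, and the induction continues. Thus the scored structure $(\mathcal O_1,\dots,\mathcal O_r)$ converges in law to the finite part of $\mathcal G_r$ that is built using only points in $[-R,R]$.

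It remains to identify $\xi_{n,R}$. Consider the placements of a piece $C$ of level $j$ with its roots in $U_{j-1}$ and at least one vertex of $C$ also in $U_{j-1}$. There are $O(n^{|C|-1})$ of them. Given $\mathcal F_{j-1}$, each satisfies (i)–(iii) with probability $O(n^{-|C|})$, so whp none does.

Combine this with (4.5) and induction on the level. Whp, every embedding of $H$ with all scores in $[-R,R]$ maps each piece of level $j$ onto a member of $\mathcal O_j$. Conversely, each proper embedding in the explored structure is an embedding in $K_n$ with the same scores. Hence whp $\xi_{n,R}$ is the maximum of $\sum_C\sqrt{d_C}\,y_C$ over the proper embeddings in the explored structure.

For a given shape of that structure, this maximum is either $-\infty$ or a continuous function of the scores. The same functional of the limiting structure is $\xi_H^R$. It has no atom in $\mathbb R$, because the limiting scores have a joint density given the shape. The lemma follows. ∎
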